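\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}

\title[Ground state threshold outside a convex obstacle]{The ground state threshold for blow-up of the nonlinear Schr\"odinger equation outside a convex obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation of power $p$ outside a convex obstacle, with Dirichlet boundary conditions. For every convex body in the plane and every $p\ge5$, we prove that the Holmer--Roudenko criterion for finite time blow-up holds with the Euclidean constants. No symmetry is assumed and the mass is arbitrary. For $p>5$ the result includes the threshold itself. For $p=5$ and a positively curved obstacle it holds without finite variance. For $p<5$ the criterion is false outside a disc. In dimension three we prove the Kenig--Merle criterion for the energy-critical equation outside ellipsoids and all nearby obstacles, and the Holmer--Roudenko criterion for the cubic equation outside every convex cylinder. The proof replaces the generator of dilations by a firmly nonexpansive vector field of constant divergence. The sign of the resulting virial functional comes from a sharp Gagliardo--Nirenberg inequality with variable coefficients, which we prove by optimal transport.
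\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$, let $\Theta\subsetneq\R^d$ be a closed convex set with nonempty interior, and let $\Omega=\R^d\setminus\Theta$. We are interested in the equation
\begin{equation}\label{NLS}\tag{NLS$_\Omega$}
\begin{cases}
i\partial_tu+\Delta u=-|u|^{p-1}u,& x\in\Omega,\\
u(t,x)=0,& x\in\partial\Omega,\\
u(0)=u_0\in H^1_0(\Omega),
\end{cases}
\end{equation}
in the range $0<s_c\le1$, where $s_c=\frac d2-\frac2{p-1}$.

When $\Theta$ is smooth and compact, the problem is locally well posed. We refer to \cite{BGT,PV,Iv} for $s_c<1$, where the time of existence depends only on $\|u_0\|_{H^1}$, and to \cite{IP} for $d=3$, $p=5$. The flow preserves the mass and the energy,
\[
M[u]=\int_\Omega|u|^2,\qquad E[u]=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega|u|^{p+1}.
\]

Let $Q$ be the ground state on $\R^d$. For $s_c<1$ it is the positive radial decaying solution of $\Delta Q-Q+Q^p=0$. For $s_c=1$ it is $W=(1+|x|^2/3)^{-1/2}$. Put $\sigma=(1-s_c)/s_c$, with the convention $M[Q]^0=1$, and consider the conditions
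\begin{align}
M[u_0]^\sigma E[u_0]&<M[Q]^\sigma E[Q],\label{ME}\\
M[u_0]^\sigma\|\nabla u_0\|_{L^2}^2&>M[Q]^\sigma\|\nabla Q\|_{L^2}^2.\label{MG}
\end{align}
They hold for all nonzero data with $E[u_0]\le0$. On $\R^d$ they force solutions of finite variance to blow up in finite time. This is due to Glassey \cite{Gl} for negative energy, to Kuznetsov, Rasmussen, Rypdal and Turitsyn \cite{KRRT} and Holmer and Roudenko \cite{HR07,HR08} for $s_c<1$, and to Kenig and Merle \cite{KM} for $s_c=1$. Yang \cite{Ya} and Liu and Yang \cite{LY} recently removed the assumption of finite variance when $s_c\le\frac12$.

Outside an obstacle, the other half of the dichotomy is better understood. For the cubic equation outside a strictly convex body in $\R^3$, Killip, Visan and Zhang \cite{KVZ} proved scattering under \eqref{ME} and the reverse of \eqref{MG}. The threshold case is in \cite{DLR}. It is pointed out in \cite{KVZ} that the proof of blow-up does not carry over, for the following reason. Let $j=\im(\bar u\nabla u)$. For a smooth vector field $Y$ and a smooth solution,
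\[
\frac d{dt}\int_\Omega Y\cdot j=2K_Y[u]+\int_{\partial\Omega}|\partial_\nu u|^2\,Y\cdot\nu,
\]
where $\nu$ is the unit normal pointing into $\Omega$ and
\begin{equation}\label{KY}
K_Y[u]=\int_\Omega DY[\nabla u]+\frac14\int_\Omega\nabla\dv Y\cdot\nabla|u|^2-\frac{p-1}{2(p+1)}\int_\Omega\dv Y\,|u|^{p+1}.
\end{equation}
Here $(DY)_{il}=\partial_lY_i$, and $A[\xi]=\re\sum A_{il}\xi_i\bar\xi_l$ for a real matrix $A$. Glassey's argument uses $Y=x$. If $0\in\Theta$, the boundary term is then nonnegative, which is the wrong sign.

Modified virial weights on domains go back to Kavian \cite{Ka}, who treated star-shaped domains and, for $p\ge5$, some others. Our starting point is the work of Landoulsi \cite{La}. He proved blow-up for $p\ge5$ and negative energy outside a ball. In the plane, his hypothesis includes an extra multiple of the mass. He extended this, for larger $p$, to obstacles whose boundary lies in a shell $r_1\le|x|\le r_2$ with $r_2/r_1<d/(d-1)$. He obtained the criterion \eqref{ME}--\eqref{MG} for $s_c<1$ when the obstacle is invariant under all coordinate reflections and the data are odd in every variable. To our knowledge, the criterion was not known for any obstacle without such a symmetry of the solution. Numerical experiments in the plane can be found in \cite{LRY}.

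\medskip
In this paper a \emph{solution} on an interval $I\ni0$ is a function
\[
u\in C(I;H^1_0(\Omega))\cap L^p_{\rm loc}(I;L^{2p}(\Omega))
\]
which satisfies \eqref{NLS} in the sense of distributions and has constant mass and energy. The second space contains the first if $d=2$ or $p\le3$. For $d=3$ and $p=5$ it contains the usual class $L^{10}_{t,x}$. We say that $u_0$ \emph{blows up in finite time} if there is no solution on $[0,\infty)$ and none on $(-\infty,0]$. For a smooth compact obstacle this says that the maximal interval of existence is bounded. If moreover $s_c<1$, then $\|\nabla u(t)\|_{L^2}\to\infty$ at both of its ends.

Our first result covers all planar convex obstacles.

\begin{theo}\label{plane}
Let $\Theta\subset\R^2$ be any compact convex set with nonempty interior, and let $p\ge5$. If $u_0\in H^1_0(\Omega)$ satisfies \eqref{ME}, \eqref{MG} and $|x|u_0\in L^2$, then $u_0$ blows up in finite time. If $p>5$, equality is allowed in \eqref{ME}.
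\end{theo}

For the quintic equation, no decay is needed either.

\begin{theo}\label{nodecay}
Let $\Theta\subset\R^2$ be a compact convex set whose boundary is smooth and has positive curvature, and let $p=5$. Every $u_0\in H^1_0(\Omega)$ satisfying \eqref{ME} and \eqref{MG} blows up in finite time.
\end{theo}

In dimension three we treat the energy-critical equation, and the cubic equation outside a cylinder.

\begin{theo}\label{space}
Let $d=3$, and assume one of the following.
\begin{itemize}
\item[(a)] $p=5$, and $\Theta$ is a solid ellipsoid or is sufficiently close to a given one in the $C^\infty$ topology.
\item[(b)] $3\le p\le5$, and $\Theta=\Theta'\times\R$, where $\Theta'\subset\R^2$ is compact and convex with nonempty interior.
\end{itemize}
If $u_0\in H^1_0(\Omega)$ satisfies \eqref{ME}, \eqref{MG} and $|x|u_0\in L^2$, then $u_0$ blows up in finite time. In case {\rm(b)} with $p>3$, equality is allowed in \eqref{ME}.
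\end{theo}

The restriction $p\ge5$ for compact obstacles cannot be relaxed. The next statement is an elementary consequence of Strauss' radial inequality \cite{St}. It also shows that the results of \cite{La} for nonsymmetric data do not extend to all $p>1+4/d$, contrary to the conjecture in \cite[Remark 1.6]{La}.

\begin{prop}\label{false}
Let $\Theta$ be the closed unit ball and $1+4/d<p<5$. Every radial solution is global and bounded in $H^1_0(\Omega)$. In particular, for every $A\ge0$ there are global solutions with $u_0\in C_c^\infty(\Omega)$ and $E[u_0]+AM[u_0]<0$.
\end{prop}

\begin{rem}
(i) Under \eqref{ME} and the reverse of \eqref{MG}, solutions are bounded in $H^1$ by Lemma \ref{trap}. So for smooth planar obstacles and data satisfying \eqref{ME}, Theorems \ref{plane} and \ref{nodecay} give a necessary and sufficient condition for blow-up in their respective classes.

(ii) The statements at the threshold are false without the obstacle. On $\R^d$ there is a threshold solution $Q^+$ of finite variance which satisfies \eqref{MG} and is global in one time direction \cite{DR,CFR}.

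(iii) We do not know whether Theorem \ref{space}(a) holds for every convex body. Theorem \ref{criterion} below reduces this to the construction of one vector field.
\end{rem}

We now describe the method. It is natural to remove the boundary term by using a field $X$ which vanishes on $\Theta$. But then $K_X[u]$ is no longer a function of $\|\nabla u\|_{L^2}$ and $\|u\|_{L^{p+1}}$, and the Euclidean Gagliardo--Nirenberg inequality does not decide its sign. We show that $K_X$ still has the right sign, up to the exact Euclidean threshold, provided that $X$ has constant divergence and $2X-\mathrm{Id}$ is $1$-Lipschitz. Maps with the latter property are called firmly nonexpansive. They are the resolvents of monotone operators \cite{Mi}.

The key step is an isoperimetric inequality. Its proof is Gromov's transport argument, in the form given by Serre \cite{Se} for divergence-free symmetric tensors. We apply it to the nonsymmetric matrix $I-\eps DX$. In the plane, the field is built from the rays which leave the obstacle at an angle of $45^\circ$. For Theorem \ref{nodecay} we join this field to the multiplier of \cite{Ya,LY} far from the obstacle.

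Section \ref{s:ground} recalls the variational properties of $Q$. Section \ref{s:GN} proves the weighted Gagliardo--Nirenberg inequality and the bound for $K_X$. Section \ref{s:criterion} derives a general blow-up criterion. Section \ref{s:fields} constructs the fields and proves Theorems \ref{plane} and \ref{space}. Theorem \ref{nodecay} is proved in Section \ref{s:nodecay}, and Proposition \ref{false} in Section \ref{s:false}.

Functions of $H^1_0(\Omega)$ are extended by zero, and $h(x)=\dist(x,\Theta)$ throughout.

\section{Properties of the ground state}\label{s:ground}

Write
\[
q=\frac{d(p-1)}4>1,\qquad G[f]=\|\nabla f\|_{L^2}^2,\qquad U[f]=\frac2{p+1}\|f\|_{L^{p+1}}^{p+1},
\]
so that $2E=G-U$. By \cite{We,Kw} for $s_c<1$ and \cite{Au,Ta} for $s_c=1$,
\begin{equation}\label{GN0}
U[f]\le C_{GN}\,M[f]^{\sigma(q-1)}G[f]^q ,
\end{equation}
and the nonzero extremals are the functions $cQ(\lambda(\cdot-x_0))$. They vanish nowhere, so none of them belongs to $H^1_0(\Omega)$.

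Pohozaev's identity reads $G[Q]=qU[Q]$. For $f\ne0$ define
\[
G_*=\frac{M[Q]^\sigma G[Q]}{M[f]^\sigma},\qquad
E_*=\frac{M[Q]^\sigma E[Q]}{M[f]^\sigma}=\frac{q-1}{2q}G_*,\qquad
z=z[f]=\frac{qU[f]}{G_*}.
\]
The numbers $G_*$ and $E_*$ depend only on the mass. Conditions \eqref{ME} and \eqref{MG} become $E<E_*$ and $G>G_*$. Inequality \eqref{GN0} becomes
\begin{equation}\label{GN}
G[f]\ge G_*z^{1/q},
\end{equation}
and $2E=G-U$ can be written as
\begin{equation}\label{Gz}
G[f]-G_*=\frac{G_*}q(z-1)-2(E_*-E[f]).
\end{equation}

\begin{lem}\label{trap}
If $u$ is a nonzero solution with $E[u]\le E_*$, then $G[u(t)]-G_*$ never vanishes, and so has constant sign.
\end{lem}

\begin{proof}
If $G[u(t)]=G_*$, then $z\ge1$ by \eqref{Gz}. By \eqref{GN}, $u(t)$ is then an extremal, which is impossible.
\end{proof}

Note also that $0<G[f]\le G_*$ implies $U[f]\le G[f]/q$ by \eqref{GN}, and hence $E[f]>0$. So nonzero data with $E\le0$ satisfy \eqref{ME} and \eqref{MG}.

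\section{A Gagliardo--Nirenberg inequality outside an obstacle}\label{s:GN}

For a vector field $X$ we write $B=B_X=\frac12(DX+DX^T)$. The symbol $\|\cdot\|$ denotes the operator norm of a matrix.

\begin{defi}
A Lipschitz map $X:\R^d\to\R^d$ is an \emph{admissible field of index} $k>0$ for $\Theta$ if the following three conditions hold.
\begin{itemize}
\item[(A1)] Either $X=0$ on $\Theta$, or $\Theta=\Theta'\times\R\subset\R^3$ and $X-x_3e_3=0$ on $\Theta$.
\item[(A2)] $\dv X=k$ and $\|2DX-I\|\le1$ almost everywhere in $\Omega$.
\item[(A3)] There are a constant $C$ and a locally Lipschitz function $a$, bounded from below, such that for almost every $x\in\Omega$ and all $\xi\in\R^d$,
\[
|(X-\nabla a)\cdot\xi|^2\le C\,(I-B)[\xi].
\]
\end{itemize}
\end{defi}

In this section only (A2) is used. The bound $\|2DX-I\|\le1$ is invariant under transposition, and it gives
\begin{equation}\label{firm}
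0\le B\le I,\qquad |DX^T\xi|^2\le B[\xi].
\end{equation}
For $0<\mu\le1$ we put $A_\mu=I-(1-\mu)B$.

\begin{lem}\label{isop}
Let $D\subset\R^d$ be a bounded open set with smooth boundary and outer normal $n$, and let $D^*$ be the ball centered at $0$ with the same volume. Let $X$ be smooth near $\overline D$, with $\dv X=k$ and $\|2DX-I\|\le1$ there. Then
\[
\int_{\partial D}A_\mu[n]^{1/2}\ge\mu^{k/(2d)}\Per(D^*).
\]
\end{lem}

\begin{proof}
Write $\mu=(1-\eps)^2$ with $0\le\eps<1$. By \eqref{firm},
\begin{equation}\label{cn}
|n-\eps DX^Tn|^2\le1-(2\eps-\eps^2)B[n]=A_\mu[n].
\end{equation}
The eigenvalues $\beta_i$ of $B$ lie in $[0,1]$ and have sum $k$. Since $1-\eps\beta_i\ge(1-\eps)^{\beta_i}$,
\begin{equation}\label{det}
\det(I-\eps B)\ge(1-\eps)^k.
\end{equation}

Let $r$ be the radius of $D^*$. By the theorems of Brenier and McCann \cite{Br,Mc}, there is a convex function $\psi$ on $\R^d$, with $|\nabla\psi|\le r$, whose gradient transports Lebesgue measure on $D$ to Lebesgue measure on $D^*$. The density $H\ge0$ of the absolutely continuous part of $D^2\psi$ satisfies $\det H=1$ almost everywhere in $D$.

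Let $\psi_\delta=\psi*\varphi_\delta$ be a mollification, and let $V=(I-\eps DX)\nabla\psi_\delta$. The singular part of $D^2\psi$ is nonnegative, so $D^2\psi_\delta\ge H*\varphi_\delta$. Since $\dv X$ is constant,
\[
\dv V=\tr\big((I-\eps B)D^2\psi_\delta\big)\ge\tr\big((I-\eps B)(H*\varphi_\delta)\big).
\]
On $\partial D$, \eqref{cn} gives $V\cdot n\le rA_\mu[n]^{1/2}$. Apply the divergence theorem and let $\delta\to0$. By the arithmetic-geometric mean inequality and \eqref{det},
\[
r\int_{\partial D}A_\mu[n]^{1/2}\ge\int_D\tr\big((I-\eps B)H\big)\ge d(1-\eps)^{k/d}|D|.
\]
This is the claim, because $\Per(D^*)=d|D|/r$.
\end{proof}

\begin{prop}\label{wGN}
Let $X$ satisfy {\rm(A2)}. For all nonzero $f\in H^1_0(\Omega)$ and all $0<\mu\le1$,
\begin{equation}\label{wgn}
\int_\Omega|\nabla f|^2-(1-\mu)\int_\Omega B[\nabla f]\ \ge\ \mu^{k/d}\,G_*\,z[f]^{1/q}.
\end{equation}
\end{prop}

\begin{proof}
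The left side is $\int A_\mu[\nabla f]$. As $A_\mu\ge0$, it does not increase when $f$ is replaced by $|f|$. Both sides are continuous in $H^1$, so we may assume $0\le f\in C_c^\infty(\Omega)$. The conditions in (A2) are preserved by mollification near the support of $f$. So we may also assume that $X$ is smooth there.

Let $m(s)=|\{f>s\}|$, and let $P(s)$ be the perimeter of a ball of volume $m(s)$. Almost every $s\in(0,\max f)$ is a regular value of $f$ and satisfies $-m'(s)\ge\int_{\{f=s\}}|\nabla f|^{-1}$. For such $s$, the Cauchy--Schwarz inequality and Lemma \ref{isop} give
\[
\int_{\{f=s\}}\frac{A_\mu[\nabla f]}{|\nabla f|}\ge\frac1{-m'(s)}\Big(\int_{\{f=s\}}A_\mu[n]^{1/2}\Big)^2\ge\mu^{k/d}\frac{P(s)^2}{-m'(s)} .
\]
The symmetric decreasing rearrangement $f^*$ satisfies $G[f^*]=\int_0^{\max f}P(s)^2/(-m'(s))\,ds$; see \cite{Ta,BZ}. The coarea formula therefore yields $\int A_\mu[\nabla f]\ge\mu^{k/d}G[f^*]$. Now apply \eqref{GN} to $f^*$, which has the same values of $M$ and $U$ as $f$.
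\end{proof}

When $\dv X=k$, the functional \eqref{KY} reduces to
\begin{equation}\label{KX}
K_X[f]=\int_\Omega B[\nabla f]-\frac{k(p-1)}4U[f]=\int_\Omega B[\nabla f]-\frac kdG_*z .
\end{equation}
The following bound is the main estimate of the paper.

\begin{prop}\label{sign}
Let $X$ satisfy {\rm(A2)}, and assume $k(p-1)\ge4$. If $f\in H^1_0(\Omega)\setminus\{0\}$, $E[f]\le E_*$ and $G[f]>G_*$, then
\begin{equation}\label{main}
K_X[f]\le-2(E_*-E[f])-\frac{k(p-1)-4}8\,(G[f]-G_*).
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=2(E_*-E[f])\ge0$ and
\[
\theta=\frac4{k(p-1)}=\frac d{kq}\in(0,1].
\]
By \eqref{Gz}, $z>1$. Choose $\mu=z^{-\theta}$ in \eqref{wgn}, so that its right side equals $G_*$. Using \eqref{Gz} again, we get
\[
(1-z^{-\theta})\int_\Omega B[\nabla f]\le G[f]-G_*=\frac{G_*}q(z-1)-\eta .
\]
Hence
\[
\int_\Omega B[\nabla f]\le\frac kdG_*\frac{\theta(z-1)}{1-z^{-\theta}}-\eta .
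\]
Let $\beta=(1+\theta)/2\le1$. Since $s^\beta\le1+\beta(s-1)$,
\[
\frac{1-z^{-\theta}}\theta=\int_1^z\frac{ds}{s^{2\beta}}\ge\int_1^z\frac{ds}{(1+\beta(s-1))^2}=\frac{z-1}{1+\beta(z-1)} .
\]
With \eqref{KX}, this gives $K_X[f]\le-\eta-\frac kd(1-\beta)G_*(z-1)$. Finally, $G_*(z-1)\ge q(G[f]-G_*)$ by \eqref{Gz}, and $\frac kd(1-\beta)q=\frac{k(p-1)-4}8$.
\end{proof}

\section{Ground state threshold for blow-up}\label{s:criterion}

\subsection{Virial identities in an exterior domain}

Let $u$ be a solution. Then $u\in C^1(I;H^{-1}(\Omega))$. Pairing the equation with $au$ gives
\begin{equation}\label{mass}
\frac d{dt}\int_\Omega a|u|^2=2\int_\Omega\nabla a\cdot j
\end{equation}
for every bounded Lipschitz function $a$. Suppose that $|x|u_0\in L^2$. By the usual truncation argument, $\||x|u(t)\|_{L^2}$ is locally bounded, and \eqref{mass} holds in integrated form whenever $|\nabla a|\le C(1+|x|)$.

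The next lemma needs no smoothness of $\partial\Omega$.

\begin{lem}\label{virial}
Let $Y$ be a Lipschitz vector field on $\R^d$ which vanishes on $\Theta$, with $\dv Y$ Lipschitz in $\Omega$. Assume that $Y$ is bounded or that $|x|u_0\in L^2$. Then
\begin{equation}\label{vir}
\frac d{dt}\int_\Omega Y\cdot j=2K_Y[u].
\end{equation}
If $\Theta=\Theta'\times\R$ and $|x|u_0\in L^2$, then \eqref{vir} also holds for $Y=x_3e_3$.
\end{lem}

\begin{proof}
We prove the identity integrated in time. First let $Y\in C_c^\infty(\Omega)$, and put $\mathcal L=2Y\cdot\nabla+\dv Y$ and $F=|u|^{p-1}u$. Denote mollification in $x$ by the subscript $\delta$. For small $\delta$,
\begin{equation}\label{moll}
\frac d{dt}\im\int\bar u_\delta\,Y\cdot\nabla u_\delta=\re\int\nabla\bar u_\delta\cdot\nabla\mathcal Lu_\delta-\re\int\bar F_\delta\,\mathcal Lu_\delta .
\end{equation}
After an integration by parts, the first term on the right equals
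\[
2\int DY[\nabla u_\delta]+\frac12\int\nabla\dv Y\cdot\nabla|u_\delta|^2 .
\]
Since $F\in L^1_{\rm loc}(I;L^2)$, we can let $\delta\to0$ in the second term. Its limit is $-\frac{p-1}{p+1}\int\dv Y\,|u|^{p+1}$. This proves \eqref{vir}. By mollifying $Y$, we extend \eqref{vir} to Lipschitz fields with Lipschitz divergence and compact support in $\Omega$.

Next let $Y$ be as in the statement, with bounded support. Apply the previous case to $Y_\eps=\zeta(h/\eps)Y$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. We have $|Y|\le Ch$ and, by convexity, $|D^2h|\le C/h$. Hence $|DY_\eps|\le C$, and $|\nabla\dv Y_\eps|\le C/h$ on $\{h\le2\eps\}$. Since $\partial\Omega$ is locally Lipschitz, Hardy's inequality bounds $u/h$ in $L^2$ on bounded sets. Dominated convergence then allows us to let $\eps\to0$.

For general $Y$, use $\chi(x/R)Y$ with a standard cutoff $\chi$. The derivative of this field and the gradient of its divergence are bounded uniformly in $R$, so we may let $R\to\infty$.

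For the cylinder, take $Y=\chi(x_3/R)x_3e_3$ and mollify in $x_3$ only. Then $\mathcal Lu_\delta\in H^1_0(\Omega)$, so \eqref{moll} holds with no cutoff at the boundary. The same computation applies, and we let $\delta\to0$ and $R\to\infty$.
\end{proof}

\subsection{A general criterion}

\begin{theo}\label{criterion}
Assume that $\Theta$ has an admissible field of index $k$, and that $k(p-1)\ge4$. If $u_0\in H^1_0(\Omega)$ satisfies \eqref{ME}, \eqref{MG} and $|x|u_0\in L^2$, then $u_0$ blows up in finite time. If $k(p-1)>4$, equality is allowed in \eqref{ME}.
\end{theo}

\begin{proof}
By time reversal, it suffices to rule out a solution $u$ on $[0,\infty)$. Suppose that there is one. By Lemma \ref{trap} and Proposition \ref{sign}, the function $\mathcal D(t)=-K_X[u(t)]$ is nonnegative.

\emph{Step 1: $\mathcal D$ is integrable.} Put
\[
I(t)=\int_0^t\mathcal D,\qquad S(t)=\int_0^tI .
\]
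By (A1) and Lemma \ref{virial}, $\int X\cdot j(t)=\int X\cdot j(0)-2I(t)$.

The field $X$ need not be a gradient, so this is not the derivative of a variance. To control the difference, we use \eqref{KX} and $k(p-1)\ge4$:
\begin{equation}\label{slack}
\int_\Omega(I-B)[\nabla u]=G[u]-\frac{k(p-1)}4U[u]+\mathcal D\le2E[u]+\mathcal D .
\end{equation}
By (A3) and the Cauchy--Schwarz inequality, it follows that
\[
\Big|\int(X-\nabla a)\cdot j\Big|\le C(1+\mathcal D)^{1/2}.
\]
Condition (A3) also shows that $|\nabla a|\le C(1+|x|)$ in $\Omega$. Hence \eqref{mass} gives
\[
\int a|u(t)|^2\le C(1+t)-4S(t)+C\sqrt{t\,(t+I(t))}.
\]
The left side is bounded from below. Therefore
\[
S(t)\le C\big(t+\sqrt{tS'(t)}\big)\qquad\text{for }t\ge1 .
\]
If $I(t)\to\infty$, then $S(t)/t\to\infty$, and so $S^2\le CtS'$ for large $t$. This says that $-(1/S)'\ge c/t$, which is impossible because $1/S>0$. Thus $\int_0^\infty\mathcal D<\infty$.

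If $E[u]<E_*$, this already contradicts \eqref{main}.

\emph{Step 2: the threshold.} Let $E[u]=E_*$ and $k(p-1)>4$. By \eqref{main} and Step 1, the positive function $\delta(t)=G[u(t)]/G_*-1$ is integrable on $[0,\infty)$. By \eqref{Gz}, $z=1+q\delta$. Applying \eqref{GN} to $|u|$, we find
\[
G[u]-G[|u|]\le G_*\big(1+\delta-(1+q\delta)^{1/q}\big)\le C\delta^2 .
\]
We now use a Cauchy--Schwarz argument in the spirit of Banica \cite{Ba}. Since $|j|^2=|u|^2\big(|\nabla u|^2-|\nabla|u||^2\big)$, identity \eqref{mass} gives
\[
\Big|\frac d{dt}\||x|u\|_{L^2}^2\Big|\le C\delta\,\||x|u\|_{L^2}.
\]
So $\||x|u(t)\|_{L^2}$ is bounded on $[0,\infty)$.

Choose $t_n\to\infty$ with $\delta(t_n)\to0$, and let $f_n=u(t_n)$. Then $G[f_n]\to G_*$ and $U[f_n]\to G_*/q$. Along a subsequence, $f_n\to f$ weakly in $H^1_0(\Omega)$, strongly in $L^2$ and almost everywhere. In particular $M[f]=M[u]>0$.

If $s_c<1$, the convergence is strong in $L^{p+1}$, and $f$ is an extremal of \eqref{GN0}. If $s_c=1$, put $s=G[f]/G_*\in(0,1]$, so that $G[f_n-f]\to(1-s)G_*$. The Brezis--Lieb lemma and \eqref{GN} give
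\[
1\le z[f]+(1-s)^q\le s^q+(1-s)^q .
\]
Hence $s=1$ and $z[f]=1$, and again $f$ is an extremal. In both cases this contradicts $f\in H^1_0(\Omega)$.
\end{proof}

\section{Existence of admissible fields}\label{s:fields}

\subsection{The exterior of a convex obstacle in the plane}

\begin{prop}\label{field2}
Every compact convex set $\Theta\subset\R^2$ with nonempty interior has an admissible field of index $1$. If $\partial\Theta$ is smooth with positive curvature, the field can be chosen so that
\begin{equation}\label{strict}
I-B\ge c\min(h,1)\,I\quad\text{in }\Omega,\qquad B(x)\to\tfrac12I\quad\text{as }|x|\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $J$ be the rotation by $\pi/2$, and fix $r$ such that $\Theta$ lies in the open disc $B(0,r)$. In Steps 1 and 2 we assume that $\partial\Theta$ is smooth with positive curvature.

\emph{Step 1: construction.} Let $\nu(\alpha)=(\cos\alpha,\sin\alpha)$ and $\tau=J\nu$. Let $\gamma(\alpha)$ be the boundary point with outer normal $\nu(\alpha)$. Then $\gamma'=\varrho\tau$, where $\varrho>0$ is the radius of curvature. For $t>0$ set
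\[
\Phi_\pm(t,\alpha)=\gamma+t(\nu\pm\tau)=\gamma+(I\pm J)\,t\nu .
\]

These maps are injective. Indeed, suppose that $\gamma+(I\pm J)\xi=\tilde\gamma+(I\pm J)\tilde\xi$, where $\xi$ and $\tilde\xi$ are outer normal vectors at $\gamma$ and $\tilde\gamma$. By convexity, $(\gamma-\tilde\gamma)\cdot(\xi-\tilde\xi)\ge0$. Taking the scalar product of the equation with $\xi-\tilde\xi$ gives $\xi=\tilde\xi$.

In the basis $(\nu,\tau)$,
\[
D\Phi_\pm=\begin{pmatrix}1&\mp t\\ \pm1&\varrho+t\end{pmatrix},\qquad\det D\Phi_\pm=\varrho+2t>0 .
\]
Moreover $t\le h(\Phi_\pm)\le\sqrt2\,t$, so $\Phi_\pm$ is a proper map into the connected set $\Omega$. It is therefore a diffeomorphism from $(0,\infty)\times\mathbb S^1$ onto $\Omega$.

Define $X_\pm=0$ on $\Theta$, and
\[
X_\pm\big(\gamma+t(\nu\pm\tau)\big)=t\nu,\qquad X=\tfrac12(X_++X_-).
\]
In the basis $(\nu,\tau)$, with $\lambda=t/(\varrho+2t)\in(0,\frac12)$,
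\begin{equation}\label{DX}
DX_\pm=\begin{pmatrix}1&0\\0&t\end{pmatrix}(D\Phi_\pm)^{-1}=\begin{pmatrix}1-\lambda&\pm\lambda\\ \mp\lambda&\lambda\end{pmatrix}.
\end{equation}
The trace is $1$. The matrix $2DX_\pm-I$ is a convex combination of a reflection and a rotation, with weights $1-2\lambda$ and $2\lambda$. So $X_+$, $X_-$ and $X$ satisfy (A1) and (A2), and they are $1$-Lipschitz. Also $I-B_{X_\pm}=\diag(\lambda,1-\lambda)$ and $t\ge h/\sqrt2$, which gives \eqref{strict}.

\emph{Step 2: condition {\rm(A3)}.} Fix $x\in\Omega$, and write
\[
x=\gamma_0+h\nu_0=\gamma_\pm+t_\pm(\nu_\pm\pm\tau_\pm),
\]
where $\gamma_0$ is the point of $\Theta$ nearest to $x$ and $\nu_0=\nabla h(x)$. Define angles $\beta_\pm\in(-\pi,\pi]$ by $\nu_0=\cos\beta_\pm\,\nu_\pm\pm\sin\beta_\pm\,\tau_\pm$. By convexity, $(\gamma_\pm-\gamma_0)\cdot\nu_\pm\ge0\ge(\gamma_\pm-\gamma_0)\cdot\nu_0$. This means that
\[
t_\pm\le h\cos\beta_\pm,\qquad h\le t_\pm(\cos\beta_\pm+\sin\beta_\pm).
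\]
It follows that $0\le\beta_\pm\le\pi/4$ and $0\le h-t_\pm\le h\beta_\pm$. Hence $|t_\pm\nu_\pm-h\nu_0|\le2h\beta_\pm$. The angle between $\nu_+$ and $\nu_-$ is $\beta=\beta_++\beta_-\in[0,\pi/2]$, and we obtain
\begin{equation}\label{near}
|X-h\nabla h|\le h\beta .
\end{equation}
On the other hand, $\lambda\le\frac12$ in \eqref{DX}, so
\begin{equation}\label{angle}
I-B\ge\tfrac14(\tau_+\otimes\tau_++\tau_-\otimes\tau_-)\ge\tfrac14(1-\cos\beta)I\ge c\beta^2I .
\end{equation}

For large $x$ we use the formula $X_\pm=\frac12(I\mp J)(x-\gamma_\pm)$. It gives $|X-x/2|\le r$. Since $(I-J)x$ and $(I+J)x$ are orthogonal, it also gives $\beta\ge\pi/4$ for $h\ge R_0$, where $R_0$ depends only on $r$. Note that $|h\nabla h-x|\le r$ as well.

Choose a smooth nondecreasing function $g$ on $[0,\infty)$ with $g(s)=s^2/2$ for $s\le R_0$ and $g'(s)=s/2$ for $s\ge2R_0$. Put $a=g(h)\ge0$. For $h\le R_0$, \eqref{near} gives $|X-\nabla a|\le R_0\beta$. For $h\ge R_0$, we have $|X-\nabla a|\le C\le C'\beta$. Together with \eqref{angle}, this proves (A3) with a constant depending only on $r$.

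\emph{Step 3: general obstacles.} Approximate $\Theta$ in the Hausdorff distance by smooth positively curved bodies with $\Theta\subset\Theta_n\subset B(0,r)$. The corresponding fields $X_n$ are $1$-Lipschitz and vanish on $\Theta$. Along a subsequence, $X_n\to X$ locally uniformly and $DX_n\to DX$ weak-$*$ in $L^\infty$. The nearest point projections converge, so $\nabla a_n\to\nabla g(h)$ locally uniformly in $\Omega$. The conditions in (A2) are convex in $DX$, and the right side of (A3) is affine in $DX$. They therefore pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Combine Proposition \ref{field2} with Theorem \ref{criterion}, taking $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}{\rm(b)}]
Let $X'$ and $a'$ be given by Proposition \ref{field2} for $\Theta'$. Put $X=(X'(x_1,x_2),x_3)$ and $a=a'+x_3^2/2$. Then $X$ is admissible of index $2$, and Theorem \ref{criterion} applies for $p\ge3$.
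\end{proof}

\subsection{The exterior of an ellipsoid and of nearby obstacles}

Theorem \ref{space}(a) follows from Theorem \ref{criterion} and the next proposition.

\begin{prop}
Let $\Theta_0=\{\sum x_i^2/r_i^2\le1\}\subset\R^3$. Then $\Theta_0$, and every smooth body sufficiently close to it in the $C^\infty$ topology, has an admissible field of index $1$.
\end{prop}

\begin{proof}
\emph{Step 1: the ellipsoid.} We use the classical formula for the potential of a homogeneous ellipsoid \cite{Ke}. Let $\Omega_0$ be the exterior of $\Theta_0$, and $h_0$ the distance to $\Theta_0$. For $x\in\overline{\Omega_0}$, let $s(x)\ge0$ solve $\sum x_i^2/(r_i^2+s)=1$. Put
\[
\Pi(t)=\prod_i\Big(1+\frac t{r_i^2}\Big)^{-1/2},\qquad
a_0(x)=\frac14\int_0^{s(x)}\Pi(t)\Big(\sum_i\frac{x_i^2}{r_i^2+t}-1\Big)dt\ge0,
\]
and $a_0=0$ on $\Theta_0$. Then $\partial_ia_0=g_i(s)x_i$, where $g_i(s)=\frac12\int_0^s\Pi(t)(r_i^2+t)^{-1}dt$.

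Let $n_i=x_i/(r_i^2+s)$. Since $\nabla s=2n/|n|^2$,
\[
D^2a_0=\diag(g_1,g_2,g_3)+\Pi(s)\frac{n\otimes n}{|n|^2},\qquad g_1+g_2+g_3=1-\Pi(s).
\]
So $\Delta a_0=1$ in $\Omega_0$. The eigenvalues of $D^2a_0$ are at least $\min g_i\ge c\min(h_0,1)$. As their sum is $1$, they are also at most $1-c\min(h_0,1)$.

For a matrix $N$ with symmetric part $N_s$, write $\Xi(N)=N_s-N^TN$. Then
\begin{equation}\label{Xi}
(2N-I)^T(2N-I)=I-4\Xi(N),\qquad I-N_s=\Xi(N)+(I-N)^T(I-N).
\end{equation}
We have shown that
\begin{equation}\label{Xi0}
\Xi(D^2a_0)\ge c\min(h_0,1)I\quad\text{in }\Omega_0 .
\end{equation}
Thus $\nabla a_0$ is admissible for $\Theta_0$, with $a=a_0$.

\emph{Step 2: perturbation.} Let $\Theta\to\Theta_0$ in $C^\infty$. All limits below refer to this convergence. The existence of an admissible field is invariant under dilations, so we may assume $|\Theta|=|\Theta_0|$. Fix a large ball $\mathcal B$ centered at $0$. Write $\Theta=\Phi(\Theta_0)$, where $\Phi$ is a diffeomorphism equal to the identity outside $\mathcal B$, and $\Phi\to\mathrm{Id}$ in $C^\infty$. The body $\Theta$ is convex, and $h\circ\Phi\to h_0$ in $C^\infty(\overline O)$, where $O=\Omega_0\cap3\mathcal B$.

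Put $b=\frac12h^2-\frac16h^3\Delta h$, and define $b_0$ in the same way from $h_0$. Since $|\nabla h|=1$, we have $\Delta b=1+O(h^2)$ near $\partial\Theta$. Take $\chi\in C_c^\infty(2\mathcal B)$ equal to $1$ on $\mathcal B$. The function $w=a_0-\chi b_0$ has zero Cauchy data on $\partial\Theta_0$ and satisfies $\Delta w=O(h_0^2)$. Hence it vanishes there to fourth order. Define
\[
a=\chi b+w\circ\Phi^{-1}\quad\text{in }\Omega,\qquad a=0\quad\text{on }\Theta .
\]
Then $a=a_0$ outside $2\mathcal B$, and $a\circ\Phi\to a_0$ in $C^\infty(\overline O)$. On $\partial\Theta$ we have $\nabla a=0$ and $D^2a=\nu\otimes\nu$.

The function $f=1-\Delta a$ on $\Omega$ is supported in $2\mathcal B$ and is $O(h^2)$ near $\partial\Theta$. By the divergence theorem, $\int_\Omega f=|\Theta_0|-|\Theta|=0$. So $\tilde f=(f\circ\Phi)\det D\Phi$ has mean zero, belongs to $W_0^{2,4}(O)$, and tends to $0$ in that space. By Bogovski\u\i's theorem \cite[Theorem III.3.3]{Ga}, there is $\tilde Y\in W_0^{3,4}(O)\subset C^2(\overline O)$ with $\dv\tilde Y=\tilde f$ and $\tilde Y\to0$ in $W^{3,4}$.

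Let $Y=(D\Phi\,\tilde Y/\det D\Phi)\circ\Phi^{-1}$, extended by zero. By the Piola identity, $\dv Y=f$ in $\Omega$. Moreover $Y\to0$ in $C^2$, and $Y$ and $DY$ vanish on $\partial\Theta$.

The field $X=\nabla a+Y$ vanishes on $\Theta$ and has divergence $1$ in $\Omega$. The matrix function $\Xi(DX)\circ\Phi-\Xi(D^2a_0)$ vanishes on $\partial\Theta_0$ and outside $3\mathcal B$, and it tends to $0$ in $C^1(\overline O)$. It is therefore $o(1)\min(h_0,1)$. By \eqref{Xi0},
\[
\Xi(DX)\ge c'\min(h,1)I
\]
when $\Theta$ is close to $\Theta_0$. The first identity in \eqref{Xi} now gives (A2). The second gives (A3), because $|X-\nabla a|=|Y|\le C\min(h,1)$.
\end{proof}

\section{Blow-up without finite variance}\label{s:nodecay}

In this section we prove Theorem \ref{nodecay}. We keep the field of Proposition \ref{field2} near the obstacle. Far away we replace it by a bounded field which depends on the solution.

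\subsection{The one-dimensional multiplier}

We quote the following construction from \cite[Section 2]{LY}, where it appears as Lemma 2.1 (with its proof), formula (2.8) and Lemma 2.3. It originates in \cite{Ya}.

\begin{lem}[Yang, Liu--Yang]\label{yang}
Let $0<\kappa_0<\kappa_1$ with $L=\log(\kappa_1/\kappa_0)>1$. Let $m=f^2$ with $0\le f\in H^1(\R)$, and let $F(y)=\int_{-\infty}^ym$. For each $\kappa>0$ there is a function $0\le D_\kappa\in C^1_c(\R)$ such that $g_\kappa=F/\kappa+D_\kappa'$ is bounded and Lipschitz, with
\[
0\le g_\kappa'\le1,\qquad g_\kappa'=1\ \text{ a.e. on }\{D_\kappa>0\}.
\]
The average $g=L^{-1}\int_{\kappa_0}^{\kappa_1}g_\kappa\,d\kappa/\kappa$ satisfies
\[
0\le g\le\frac{\|m\|_{L^1}}{\kappa_0},\qquad0\le g'\le1,\qquad g'=1\text{ on }\{m\ge\kappa_1\},\qquad\int|g''m'|\le\frac CL\|f'\|_{L^2}^2,
\]
with an absolute constant $C$. Finally, $\|g''\|_{L^2}$ is bounded in terms of $\kappa_0$, $\kappa_1$ and $\|f\|_{H^1}$.
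\end{lem}

For $m=0$ we take $g=0$. We will apply the lemma to a localized mass, which is not conserved. So we need a version of the monotonicity property of \cite{Ya,LY} which allows a source term.

\begin{lem}\label{source}
Let $(F,g)$ and $(\tilde F,\tilde g)$ correspond to two densities $m$ and $\tilde m$. If $\tilde F-F=\phi+\psi$ with $\phi\in L^1$ and $\psi\in L^\infty$, then
\[
\int(\tilde g-g)\phi\ge-\kappa_0^{-1}\|\phi\|_{L^1}\|\psi\|_{L^\infty}.
\]
\end{lem}

\begin{proof}
Fix $\kappa\in[\kappa_0,\kappa_1]$. Put $w=\tilde g_\kappa-g_\kappa$, $\ell=\|\psi\|_{L^\infty}/\kappa$ and $T=\operatorname{sgn}(w)(|w|-\ell)_+$. Almost everywhere, $T'$ equals $w'$ or $0$. Also $w'\ge0$ where $\tilde D_\kappa>0$, and $w'\le0$ where $D_\kappa>0$. Hence
\[
\int T\,(\phi+\psi-\kappa w)=-\kappa\int T\,(\tilde D_\kappa-D_\kappa)'=\kappa\int T'\,(\tilde D_\kappa-D_\kappa)\ge0 .
\]
Since $T(\psi-\kappa w)\le0$ pointwise, $\int T\phi\ge0$. As $|w-T|\le\ell$, we get $\int w\phi\ge-\ell\|\phi\|_{L^1}$. Now average in $\kappa$.
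\end{proof}

\subsection{Proof of Theorem \ref{nodecay}}

Suppose that $u$ is a solution on $[0,\infty)$, and let $X$ be the field satisfying \eqref{strict}. Put
\[
\omega=\min(h,1),\qquad\mathcal N(t)=1+\int_\Omega\omega|\nabla u(t)|^2 .
\]
By Lemma \ref{trap} and Proposition \ref{sign}, $K_X[u]\le-2(E_*-E[u])<0$. Since $k=1$ and $p=5$, we also have $K_X[u]=2E[u]-\int(I-B)[\nabla u]$. Take a convex combination of these two relations, with a small weight on the second. By \eqref{strict}, we obtain
\begin{equation}\label{coerc}
K_X[u(t)]\le-c_0\,\mathcal N(t)\qquad\text{for some }c_0>0 .
\end{equation}

\emph{Step 1: the field.} Fix $r$ such that $\omega=1$ for $|x|\ge r$. Let $X^1=\vartheta(|x|)x$, where $\vartheta$ is smooth and nondecreasing, $\vartheta=0$ on $[0,r]$ and $\vartheta=1$ on $[2r,\infty)$.

The parameters $\eps\in(0,\frac12)$, $\kappa_1$, $L$ and $R>2r$ will be chosen in this order. Constants $C$ depend only on $\Theta$ and $M[u]$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $R\to\infty$, uniformly in $t$ and $x$, when the other parameters are fixed.

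Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$, $\zeta=0$ for $|x|\le R$, $\zeta=1$ for $|x|\ge R^2$, and
\[
|x||\nabla\zeta|+|x|^2|D^2\zeta|\le C/\log R .
\]
Put $\chi=\zeta^2$ and $v=\zeta u$, so that $G[v]\le C\mathcal N$. For $i=1,2$, define
\[
m_i(t,y)=\int_{\{x_i=y\}}|v|^2,\qquad P_i(t,y)=\int_{\{x_i=y\}}\chi j_i .
\]
Then $\sqrt{m_i}\in H^1(\R)$ and $\|\partial_y\sqrt{m_i}\|_{L^2}^2\le G[v]$. Let $F_i(t)$ and $g_i(t)$ be the functions associated with $m_i(t)$ by Lemma \ref{yang}. Set $\mathbf g=(g_1(t,x_1),g_2(t,x_2))$ and
\[
Y(t)=(1-\chi)(X+\eps X^1)+(\tfrac12+\eps)\chi\,\mathbf g .
\]
This field is bounded and Lipschitz in $x$, and it equals $X$ for $|x|\le r$.

\emph{Step 2: the virial functional.} We claim that the parameters can be chosen so that
\begin{equation}\label{claim}
K_{Y(t)}[u(t)]\le-\tfrac12c_0\,\mathcal N(t).
\end{equation}
Put $Z=(\frac12+\eps)\mathbf g-X-\eps X^1$. Then $|Z||\nabla\chi|=o(1)$, and
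\[
DY=(1-\chi)(DX+\eps DX^1)+(\tfrac12+\eps)\chi\diag(g_1',g_2')+Z\otimes\nabla\chi .
\]
We treat the three terms of \eqref{KY} in turn.

On the support of $\chi$ we have $B=\frac12I+o(1)$ by \eqref{strict}, and $g_i'\le1$. Hence
\[
\int DY[\nabla u]\le\int B[\nabla u]+(C\eps+o(1))\mathcal N .
\]

For $x\in\Omega$ with $|x|\le R$, we have $\dv Y\ge1$. For $|x|\ge R$,
\[
\dv Y=(1+2\eps)\Big(1-\chi+\chi\,\frac{g_1'+g_2'}2\Big)+o(1).
\]
For large $R$ this is always at least $-1$. It is at least $1$ if $\chi\le\eps/2$, or if $m_i(t,x_i)\ge\kappa_1$ for both $i=1,2$. Apply the inequality $\|f\|_{L^6(\R)}^6\le C\|f\|_{L^2}^4\|f'\|_{L^2}^2$ to $v$ on each line $\{x_i=y\}$. This gives
\[
\int(1-\dv Y)|u|^6\le\frac C{\eps^3}\sum_i\int_{\{m_i(t,x_i)<\kappa_1\}}|v|^6\le\frac{C\kappa_1^2}{\eps^3}\,\mathcal N .
\]

Finally, in $\Omega$,
\[
\big|\nabla\dv Y-(\tfrac12+\eps)\chi\,(g_1'',g_2'')\big|\le(C\eps+o(1))\,\omega ,
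\]
and by Lemma \ref{yang},
\[
\int\chi g_i''\,\partial_i|u|^2=\int_\R g_i''m_i'+\int g_i'\,\partial_i\big(|u|^2\partial_i\chi\big)\le\Big(\frac CL+o(1)\Big)\mathcal N .
\]

Adding these estimates, we obtain
\[
K_Y[u]\le K_X[u]+C\big(\eps+\eps^{-3}\kappa_1^2+L^{-1}+o(1)\big)\mathcal N .
\]
In view of \eqref{coerc}, this proves \eqref{claim}.

\emph{Step 3: dependence on time.} Work on a compact time interval. The functions $g_i''(s)$ are bounded in $L^2(\R)$. The trace inequality gives
\[
\Big\|\int_{\{x_i=y\}}|f_1||\nabla f_2|\Big\|_{L^2_y}\le C\|f_1\|_{H^1}\|f_2\|_{H^1}.
\]
Hence $t\mapsto K_{Y(s)}[u(t)]$ is continuous, uniformly in $s$. By mollifying $g_i(s)$, we also see that \eqref{vir} holds for each frozen field $Y(s)$.

Let $\mathcal A(t)=\int Y(t)\cdot j(t)$. For $t_2=t_1+\delta$, denote averages over $[t_1,t_2]$ by $\langle\cdot\rangle$, and write
\begin{multline*}
\mathcal A(t_2)-\mathcal A(t_1)=\int Y(t_2)\cdot\big(j(t_2)-\langle j\rangle\big)+\int Y(t_1)\cdot\big(\langle j\rangle-j(t_1)\big)\\
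+(\tfrac12+\eps)\sum_i\int_\R\big(g_i(t_2)-g_i(t_1)\big)\langle P_i\rangle .
\end{multline*}
By \eqref{vir} and \eqref{claim}, the sum of the first two terms is at most $\delta(-c_0\mathcal N(t_1)+e(\delta))$. Here $e(\delta)\to0$ as $\delta\to0$, uniformly on the interval.

For the last term, \eqref{mass} gives
\[
F_i(t_2)-F_i(t_1)=-2\delta\langle P_i\rangle+\psi_i,\qquad\psi_i(y)=2\delta\int_{\{x_i<y\}}\nabla\chi\cdot\langle j\rangle .
\]
We have $\|\langle P_i\rangle\|_{L^1}\le C\langle\mathcal N\rangle^{1/2}$ and $\|\psi_i\|_{L^\infty}\le C\delta R^{-1}\langle\mathcal N\rangle^{1/2}$. By Lemma \ref{source}, the last term is at most $C\delta(\kappa_0R)^{-1}\langle\mathcal N\rangle$.

Increase $R$ so that $C(\kappa_0R)^{-1}\le c_0/2$. Summing over a partition of $[0,t]$ and letting its mesh tend to $0$, we get
\[
\mathcal A(t)\le\mathcal A(0)-\tfrac12c_0\,S(t),\qquad S(t)=\int_0^t\mathcal N\ge t .
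\]

\emph{Step 4: conclusion.} We have $|Y|\le C'\omega$, with $C'$ independent of $t$. Hence $|\mathcal A|\le C''\mathcal N^{1/2}=C''(S')^{1/2}$. For large $t$ it follows that $S'\ge cS^2$. This is impossible for a positive function defined on a half-line. The same argument applied to $\bar u(-t)$ completes the proof. \qed

\section{Global solutions for $p<5$}\label{s:false}

\begin{proof}[Proof of Proposition \ref{false}]
For radial $f\in H^1_0(\Omega)$,
\[
\|f\|_{L^\infty}^2\le2\int_1^\infty|f||\partial_rf|\,r^{d-1}dr\le C\,M[f]^{1/2}G[f]^{1/2}.
\]
Therefore $U[f]\le CM[f]^{(p+3)/4}G[f]^{(p-1)/4}$. Radial symmetry is preserved by the flow, by uniqueness. Since $(p-1)/4<1$, the conservation laws bound $G[u(t)]$, and the solution is global.

If $f\in C_c^\infty(\Omega)$ is radial and nonzero, then $E[\lambda f]+AM[\lambda f]\to-\infty$ as $\lambda\to\infty$. For large $\lambda$ these data satisfy \eqref{ME} and \eqref{MG}, by the last observation of Section \ref{s:ground}.
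\end{proof}

\end{document}
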